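\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tH}{\tilde H}
\newcommand{\tL}{\tilde L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}

\begin{document}
\title[Semiconcavity under nonlinear Neumann conditions]{Semiconcavity up to the boundary under nonlinear Neumann conditions: a characterization, optimal moduli, and a sharp Hessian bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton--Jacobi equations, viscosity solutions, nonlinear Neumann conditions, semiconcavity}

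\begin{abstract}
We consider coercive Hamilton--Jacobi equations with nonlinear oblique boundary conditions in $C^1$ domains. Solutions become semiconcave up to the boundary, with a uniform modulus, if and only if the Hamiltonian and an explicit boundary Hamiltonian are both strictly convex. For convexity of power type we find the optimal modulus in three classes of data. For smooth uniformly convex problems we prove that $u-Cd^{3/2}$ is semiconcave with a linear modulus, where $d$ is the distance to the boundary. As a special case of our results, the $3/2$-estimate of Mitake and Ni holds without their sign condition and without their structural assumption.
\end{abstract}

\maketitle

\section{Introduction}

Strict convexity of the Hamiltonian regularizes viscosity solutions from one side. In the interior, solutions are semiconcave with a linear modulus if the Hamiltonian is smooth and uniformly convex, and with weaker moduli for rougher Hamiltonians; see \cite{CS,CSo,CC}.

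A boundary can destroy the linear modulus. For state constraints, second differences of order $3/2$ were obtained in \cite{CCC,CCMW}, and the growth of the semiconcavity constant near the boundary was studied in \cite{HT,Han}. For the Neumann condition $Du\cdot\nu=g$, Mitake and Ni \cite{MN} proved an estimate of order $3/2$ and showed that this power is optimal. They assume that the domain is $C^2$, that $g$ is Lipschitz, and that $H$ is $C^2$, uniformly convex, and splits on the boundary into tangential and normal parts. Their estimate is restricted to points where $g\ge0$, and they leave open whether semiconcavity holds where $g<0$. Lower bounds on second differences for Neumann problems are studied in \cite{LL}.

\medskip

We write $z=(x,t)$ and consider
\begin{equation}\label{N}
\begin{cases}
u_t+H(z,Du)=0 &\text{for } x\in\Omega,\\
B(z,Du)=0 &\text{for } x\in\pl\Omega,
\end{cases}
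\end{equation}
where $\Omega\subset\R^n$ is a domain with outward unit normal $\nu$. Fix a concave modulus of continuity $\omega\not\equiv0$. We call $F(z,p)$ \emph{$\omega$-regular} if for each $R$ there is $C_R$ such that
\[
|F(z,p)|\le C_R,\qquad |F(z,p)-F(y,k)|\le C_R\big(\omega(|z-y|)+|p-k|\big)
\]
for $|p|,|k|\le R$. Our standing assumptions are the following.
\begin{itemize}
\item[(H1)] In a ball of fixed radius around each boundary point, $\Omega$ is, after a rotation, of the form $\{x_n>\phi(x')\}$, where $|D\phi|\le1$ and $D\phi$ has modulus $C\omega$.
\item[(H2)] $H$ and $B$ are $\omega$-regular, and $H(z,p)\to\infty$ as $|p|\to\infty$, uniformly in $z$.
\item[(H3)] There is $b_0>0$ such that $B(z,p+\lambda\nu(x))-B(z,p)\ge b_0\lambda$ for $\lambda\ge0$.
\end{itemize}
Every bounded $C^1$ domain satisfies (H1) for some $\omega$.

\begin{defn}
A Lipschitz function $u$ is a subsolution of \eqref{N} if each $(p,e)\in D^+u(z)$ satisfies $e+H(z,p)\le0$, or else $x\in\pl\Omega$ and $B(z,p)\le0$. Supersolutions are defined with $D^-u$ and the opposite inequalities, and a solution is both. Here $D^\pm$ are taken relative to $\ol\Omega\times\R$.
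\end{defn}

For $x\in\pl\Omega$ define the \emph{boundary Hamiltonian}
\[
A(z,p):=\min\{H(z,k)\mid k\in p+\R\nu(x),\ B(z,k)\le0\}.
\]
For convex $H$ this is the effective flux limiter in the sense of Imbert and Monneau \cite{IM}; see also \cite{FIM}. If $H$ is strictly convex, we denote the minimizer by $\Pi(z,p)$. For $m\ge2$, we call $F$ \emph{$m$-convex} if for each $R$ there is $c_R>0$ such that
\[
F(z,p)+F(z,k)-2F\Big(z,\frac{p+k}2\Big)\ge c_R|p-k|^m\quad\text{for }|p|,|k|\le R.
\]
Convexity properties of $A$ always refer to tangent vectors $p,k$. If the sets $\{B(z,\cdot)\le0\}$ are convex, then $A$ inherits strict convexity and $m$-convexity from $H$, because the midpoint of $\Pi(z,p)$ and $\Pi(z,k)$ is admissible. This covers every linear oblique condition.

Set $\Delta_\zeta u(z):=u(z+\zeta)+u(z-\zeta)-2u(z)$. By semiconcavity with a modulus $\theta$ we mean a bound $\Delta_\zeta u\le C|\zeta|\theta(|\zeta|)$. Our first result is local, and its hypotheses are needed only where $u$ is defined.

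\begin{thm}\label{thm:main}
Assume that $H$ and $A$ are $m$-convex. Let $z_*\in\ol\Omega\times\R$ and $0<\rho\le1$, and let $u$ be a $K$-Lipschitz solution of \eqref{N} for $|z-z_*|<\rho$. Then
\begin{equation}\label{main}
\Delta_\zeta u(z_*)\le C|\zeta|\Big(\theta(|\zeta|)+(|\zeta|/\rho)^{\frac1{m-1}}\Big)
\end{equation}
whenever $|\zeta|<\rho$ and $z_*\pm\zeta\in\ol\Omega\times\R$, where
\begin{itemize}
\item[(i)] $\theta(s)=s^{\frac{\alpha}{m+(m-1)\alpha}}$ if $\omega(s)=s^\alpha$ with $0<\alpha\le1$;
\item[(ii)] $\theta(s)=s^{\frac1{2m-2}}$ if $\omega(s)=s$ and $D_pH$ is $\omega$-regular;
\item[(iii)] $\theta(s)=\omega(s)^{\frac1m}$, for arbitrary $\omega$, if $\Pi$ is $\omega$-regular.
\end{itemize}
The constant depends only on $n$, $m$, $K$, $\omega$ and the constants in the hypotheses. In each case $\theta$ is optimal, for all the indicated $m$, $\alpha$ and $\omega$.
\end{thm}

To see when (iii) applies, write $\Pi=p+\min\{\lambda_B,\lambda_H\}\nu$, where $\lambda_B$ is the zero of $\lambda\mapsto B(z,p+\lambda\nu)$ and $\lambda_H$ minimizes $\lambda\mapsto H(z,p+\lambda\nu)$. By (H3), $\lambda_B$ is $\omega$-regular. So is $\lambda_H$ if $H$ is radial in $p$, since then $\lambda_H=-p\cdot\nu$. It is also $\omega$-regular if $m=2$ and $D_pH$ is $\omega$-regular, since it is then the zero of the strongly increasing function $\lambda\mapsto D_pH(z,p+\lambda\nu)\cdot\nu$.

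In particular, (iii) applies with $m=2$ and $\omega(s)=s$ to the Lipschitz solution considered in \cite{MN}, under assumptions (A1) and (A2) of that paper alone. Take $\rho=\min\{t,1\}$, and use the Lipschitz bound for larger increments. We obtain
\[
u(x+h,t+\sigma)+u(x-h,t-\sigma)-2u(x,t)\le C\Big((|h|+\sigma)^{\frac32}+\frac{(|h|+\sigma)^2}t\Big)
\]
for all $x,x\pm h\in\ol\Omega$, $t>0$ and $0\le\sigma\le t$. Thus both the sign condition and the splitting assumption (A3) can be removed from \cite[Theorem 1.1]{MN}.

The next theorem identifies exactly the problems that have this regularizing effect. It assumes no convexity of $H$ or $B$.

\begin{thm}\label{thm:iff}
Let $\Omega$ be bounded, and let $H$ and $B$ be independent of $t$. The following are equivalent.
\begin{itemize}
\item[(a)] $H(x,\cdot)$ is strictly convex for every $x\in\ol\Omega$, and $A(x,\cdot)$ is strictly convex for every $x\in\pl\Omega$.
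\item[(b)] For every $K$ there is a modulus $\theta$ such that each $K$-Lipschitz solution on $\ol\Omega\times(0,\infty)$ satisfies
\[
\Delta_\zeta u(z)\le|\zeta|\,\theta\Big(\frac{|\zeta|}{\min\{t,1\}}\Big)\quad\text{whenever }z,z\pm\zeta\in\ol\Omega\times(0,\infty).
\]
\end{itemize}
\end{thm}

The condition on $A$ can fail for smooth data. For $H=|p|^2$ and the condition $u_{x_2}=2+\cos u_{x_1}$ in the upper half-plane, $A=p_1^2+(2+\cos p_1)^2$ is not convex. It can also hold when $B$ is not convex. For $H=|p|^2$ and the capillary condition $Du\cdot\nu=\beta(x)\sqrt{1+|Du|^2}$ with $\sup|\beta|<1$, the function $A=|p|^2+\frac{(\beta_-)^2}{1-\beta^2}(1+|p|^2)$ is $2$-convex.

For smooth data, the single function $d^{3/2}$ accounts for the whole loss of the linear modulus. Here $d$ is the distance to $\pl\Omega$.

\begin{thm}\label{thm:hess}
Assume that $\pl\Omega\in C^3$, $H,B\in C^2$, $D^2_{pp}H>0$, and that $A$ is $2$-convex. Let $u$ be a Lipschitz solution near a point of $\pl\Omega\times\R$. Then, near this point,
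\begin{equation}\label{hess}
D^2_{x,t}u\le C\big(I+d^{-1/2}Dd\otimes Dd\big)
\end{equation}
in the sense of distributions in $\Omega\times\R$. Consequently $(Du,u_t)$ has bounded variation up to the boundary. The power $1/2$ is optimal.
\end{thm}

The proof in \cite{MN} uses the Skorokhod representation of \cite{I} and compares the reflected action with the free action. We use no representation of the boundary condition. For tangential increments we show that an average of two sheared copies of $u$ is almost a subsolution. For normal increments we use a three-point maximum principle, in the spirit of Ishii and Lions \cite{IL}, in which the middle value of $u$ is replaced by an inf-convolution with a smooth action. Along a minimizer, the boundary can only decrease the normal momentum, and this one-sided information suffices. As in \cite{CCC,CCMW,MN}, the exponent comes from optimizing a short time scale.

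\bigskip
\noindent\textbf{Notation.}
We put $\HH:=\{z\in\R^{n+1}\mid x_n\ge0\}$, $\nabla:=(D,\pl_t)$, $s_-:=\max\{-s,0\}$ and $m':=m/(m-1)$. The unit vectors of the $x_n$- and $t$-axes are $\bn$ and $\bt$. A prime on a vector denotes its first $n-1$ components. For $P=(p,e)$ we write $G(z,P):=e+H(z,p)$.

\bigskip
\noindent\textbf{Organization.}
Section \ref{sec:tan} treats tangential increments, and Section \ref{sec:frac} proves \eqref{main}. Theorems \ref{thm:iff} and \ref{thm:hess} are proved in Sections \ref{sec:kink} and \ref{sec:hess}. The optimality statements are proved in Section \ref{sec:opt}.

\section{Tangential semiconcavity}\label{sec:tan}

In this section and the next, $H$ and $A$ are strictly convex. We first normalize the problem.

The change of variables $x\mapsto(x',x_n-\phi(x'))$ flattens the boundary. A new momentum $p$ corresponds to the old momentum $(p',0)+p_n(-D\phi,1)$, and $(-D\phi,1)$ is an inward normal. Hence all our hypotheses are preserved, up to constants. The midpoint of the images of $z_*\pm\zeta$ lies within $C|\zeta|\omega(|\zeta|)$ of the image of $z_*$. So second differences change by at most $C|\zeta|\omega(|\zeta|)$, which is admissible in Theorems \ref{thm:main} and \ref{thm:iff}. Away from $\pl\Omega$ we simply translate a ball into $\HH$.

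We may therefore assume that $u$ is a $K$-Lipschitz solution, $K\ge1$, near
\[
\cU:=\{z\in\HH\mid |z-z_*|\le C_0r\},\qquad t_*=r,
\]
where $C_0$ is a large constant and $r\le c\rho$ is free. By (H3), $B(z,p)$ has the sign of $q(z,p')-p_n$ for an $\omega$-regular function $q$. Moreover,
\[
A(z,p')=\min_{s\ge q(z,p')}H(z,p',s)=H(z,p',Q(z,p'))
\]
is $\omega$-regular. In case (iii), the minimizer $Q\ge q$ is also $\omega$-regular. These functions matter only for $|p'|\le2K$. Let $M\ge1$ be a Lipschitz constant in $p'$ on that ball for $q$, and also for $Q$ in case (iii). We redefine $q$ outside the ball by projecting $p'$ onto it.

Put $E_0:=\sup_{|p|\le2K}H$. Choose $R$ so that $\{|p|<R-1\}$ contains the sets $\{H(z,\cdot)\le E_0+2\}$ and all $p$ with $|p'|\le2K$ and $|p_n|\le2K+|q|+|Q|$. For large $c_2$ and then large $c_1$, replace $H$ by
\[
\max\{H,\ c_1(|p|^2-R^2)-c_2\}
\]
for $|p|\le2R$, and by the second entry for $|p|\ge2R$. The new Hamiltonian is strictly convex, it is unchanged for $|p|\le R$, and $u$ is still a solution. We extend $u$ and $H$ to all $z$ by composing with the projection onto $\cU$.

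We measure convexity by
\[
\psi(b):=\sup\Big\{b|p-k|-F(z,p)-F(z,k)+2F\Big(z,\frac{p+k}2\Big)\Big\}.
\]
The supremum is over all $z$, over $F=H$ with $|p|,|k|\le R$, and over $F=A$ with $|p|,|k|\le2K$. If $H$ and $A$ are $m$-convex, then $\psi(b)\le Cb^{m'}$.

To localize, set
\[
\ell(x):=\sqrt{r^2+|x'-x_*'|^2}+2(M+1)\sqrt{r^2+(x_n-x_{*,n}-2r)^2}.
\]
Then
\begin{equation}\label{ell}
|D'\ell|\le1,\qquad \pl_n\ell\le-(M+1)\quad\text{for }x_n\le r.
\end{equation}
Fix $N\ge1$ larger than the product of $\sup|D\ell|$ and the Lipschitz constant of $H$ in $p$ on $\{|p|\le R\}$. Define
\[
\Gamma(z):=\ell(x)-\ell(x_*)+N(t-2r),\qquad \cK:=\{z\in\HH\mid t\ge0,\ \Gamma(z)<0\}.
\]
The set $\cK$ contains $z_*$ and has diameter at most $Cr$, with $C$ independent of $C_0$. We take $C_0$ much larger than this constant.

\begin{prop}[Tangential semiconcavity]\label{prop:tan}
Let $0<a\le\frac12$. If $z\in\cK$, $\xi\in\R^{n+1}$, $\xi_n=0$ and $|\xi|\le at$, then
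\[
\Delta_\xi u(z)\le t\big(\psi(Ca)+C\omega(ar)\big).
\]
If the original $H$ and $A$ are $2$-convex and locally $C^{1,1}$ in the flat coordinates, then $\Delta_\xi u(z)\le Cta^2$.
\end{prop}

For $\ep\ge0$, an \emph{$\ep$-subsolution} is a subsolution of the problem with $H-\ep$ in place of $H$. Suppose that $w$ is $2K$-Lipschitz and $G(z,\nabla w)\le\ep$ a.e. The set $\cC(z):=\{P\mid |P|\le2K,\ G(z,P)\le\ep\}$ is compact and convex. Integration along segments gives, also for $z\in\pl\HH$,
\begin{equation}\label{basic}
w(z_1)-w(z_2)\le\max_{P\in\cC(z)}P\cdot(z_1-z_2)+o(|z_1-z_2|)\quad\text{as }z_1,z_2\to z.
\end{equation}
The following lemma is a version of the reduction to flux-limited conditions in \cite{IM}.

\begin{lemma}\label{lem:trace}
Let $w$ be as above.
\begin{itemize}
\item[(a)] If $P\in D^+w(z)$, then $P-\lambda\bn\in\cC(z)$ for some $\lambda\ge0$. If $x_n>0$, one can take $\lambda=0$.
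\item[(b)] The function $w$ is an $\ep$-subsolution if and only if $w_t+A(z,D'w)\le\ep$ a.e. on $\pl\HH$. In that case $G(z,P)\le\ep$ whenever $z\in\pl\HH$, $P\in D^+w(z)$ and $p_n\le Q(z,p')$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{basic}, $P\cdot\xi\ge\min_{\hat P\in\cC(z)}\hat P\cdot\xi$ for all $\xi$ with $\xi_n\ge0$, and for all $\xi$ if $x_n>0$. The separation theorem gives (a).

Suppose that the inequality on $\pl\HH$ holds, and let $P\in D^+w(z)$ with $z\in\pl\HH$ and $p_n\le Q$. Since $A$ is convex, the same separation argument applied to $w|_{\pl\HH}$ gives $e+H(z,p',Q)\le\ep$. As $p_n\in[p_n-\lambda,Q]$, convexity of $H$ gives $G(z,P)\le\ep$. Since $q\le Q$, $w$ is an $\ep$-subsolution.

Conversely, let $w$ be an $\ep$-subsolution whose trace is differentiable at $z$, with gradient $T=(p',0,e)$. By \eqref{basic}, whenever $\xi_n\ge0$ and $\vartheta_n=0$,
\[
\limsup_{\tau\downarrow0}\frac{w(z+\tau\xi)-w(z)}\tau\le T\cdot\vartheta+\max_{P\in\cC(z)}P\cdot(\xi-\vartheta).
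\]
The infimum over $\vartheta$ is thus finite. By the minimax theorem it equals $T\cdot\xi+\bar s\xi_n$, where $\bar s:=\max\{s\mid T+s\bn\in\cC(z)\}$. Since $w$ is Lipschitz, $T+s\bn\in D^+w(z)$ for all $s\ge\bar s$. If $\bar s\ge q$, then $e+A\le G(z,T+\bar s\bn)\le\ep$. Otherwise we apply the subsolution inequality and let $s\uparrow q$, which gives $e+A\le G(z,T+q\bn)\le\ep$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $w$ be $2K$-Lipschitz on $\cK$ and an $\ep$-subsolution for $t>0$. If $w\le u$ at $t=0$, then $w\le u+\ep t$ in $\cK$.
\end{lemma}

\begin{proof}
Otherwise $w-u-\ep t-\beta/|\Gamma|$ has, for small $\beta>0$, a positive maximum at some $\hat z\in\cK$ with $\hat t>0$. Put $\gamma:=\beta/\Gamma(\hat z)^2$. If $\hat z\in\pl\HH$, choose a smooth $M$-Lipschitz function $\bar q$ with $\gamma/4\le\bar q-q(\hat z,\cdot)\le\gamma/2$. If not, put $\bar q=0$. We use a test function of the type found in \cite{B}:
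\[
\Psi(\xi):=\tfrac12\big(|\xi'|^2+M^2\xi_n^2+\xi_t^2\big)+\xi_n\bar q(\xi').
\]
For $P=\nabla\Psi(\xi)$ we have $|\bar q(p')-\bar q(\xi')|\le M^2|\xi_n|$. Hence $p_n\ge\bar q(p')$ if $\xi_n\ge0$, and $p_n\le\bar q(p')$ if $\xi_n\le0$.

As $\iota\downarrow0$, the function
\[
w(z)-u(y)-\ep t-\frac{\beta}{|\Gamma(z)|}-|z-\hat z|^2-\iota\Psi\Big(\frac{z-y}\iota\Big)
\]
has local maximum points $(z,y)\to(\hat z,\hat z)$. At these points
\[
P:=\nabla\Psi\Big(\frac{z-y}\iota\Big)\in D^-u(y),\qquad \hat P=P+\ep\bt+\gamma\nabla\Gamma(\hat z)+o(1)\in D^+w(z).
\]
If $y\in\pl\HH$, then $p_n\ge\bar q(p')>q(y,p')$. If $z\in\pl\HH$, then \eqref{ell} gives $\hat p_n\le\bar q(\hat p')-\gamma+o(1)<q(z,\hat p')$. In all cases $G(y,P)\ge0$, $G(z,\hat P)\le\ep$ and $|p|,|\hat p|\le R$. Subtracting the first two inequalities contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:tan}}]
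For $\vartheta_n=0$ and $|\vartheta|\le a$, put $z^\pm:=z\pm t\vartheta$ and $w(z):=\frac12(u(z^+)+u(z^-))$. This function is $2K$-Lipschitz and equals $u$ at $t=0$.

Let $F=H$ in the interior. On $\pl\HH$ let $F=A$ and use gradients of traces. Write $\nabla u(z^\pm)=(p^\pm,e^\pm)$, $\bar p=\frac12(p^++p^-)$ and $F^\pm=F(z^\pm,p^\pm)$. By Lemma \ref{lem:trace}, $e^\pm\le-F^\pm$ a.e. in both cases. Therefore
\begin{align*}
2\big(w_t+F(z,\bar p)\big)&=(1+\vartheta_t)e^++(1-\vartheta_t)e^-+\vartheta_x\cdot(p^+-p^-)+2F(z,\bar p)\\
&\le a|p^+-p^-|+a|F^+-F^-|-\big(F^++F^--2F(z,\bar p)\big)\\
&\le\psi(Ca)+C\omega(ar).
\end{align*}
In the $C^{1,1}$ case, $F^++F^--2F(z,\bar p)\ge c|p^+-p^-|^2-Ca^2$, so the middle line is at most $Ca^2$. Lemmas \ref{lem:trace} and \ref{lem:comp} give both assertions.
\end{proof}

\section{Fractional semiconcavity}\label{sec:frac}

Fix a small $a>0$. We use a smooth Hamiltonian $\tH$ such that
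\begin{equation}\label{tH}
H+\ep\le\tH\le H+C\ep,\qquad|\nabla_z\tH|\le\Lambda.
\end{equation}
It is obtained by mollifying in $p$ at scale $\ep$ with an even kernel, adding a multiple of $\ep$, and treating $z$ in one of two ways:
\begin{itemize}
\item[(F)] freeze $z=z_*$, with $\ep=\omega(r)$ and $\Lambda=0$;
\item[(M)] mollify in $z$ at scale $ar$, with $\ep=\omega(ar)$ and $\Lambda=C\ep/(ar)$.
\end{itemize}
We assume throughout that $a$, $\ep$ and $\Lambda r$ are sufficiently small.

Strict convexity of $H$ gives $D^2_{pp}\tH>0$. So the Legendre transform $\tL$ of $\tH$ is smooth, and for large velocities it is quadratic and independent of $z$. The inequality defining $\psi$ is preserved by averaging. Combining it with the tangent inequality at $p$, evaluated at $\frac{p+k}2$, we get
\begin{equation}\label{tangent}
\tH(z,k)\ge\tH(z,p)+D_p\tH(z,p)\cdot(k-p)+b|k-p|-\psi(b)
\end{equation}
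for $|p|,|k|\le R-1$ and $b\ge0$.

For $z\in\cK$ define
\begin{equation}\label{v}
v(z):=\min\Big\{u(\eta(s),s)+\int_s^t\tL(\eta(\sigma),\sigma,\dot\eta(\sigma))\,d\sigma\Big\},
\end{equation}
where $s\in[0,t]$, $\eta\in H^1([s,t],\R^n)$, $\eta_n\ge0$ and $\eta(t)=x$. By the direct method, the minimum is attained and $v$ is lower semicontinuous. Taking $s=t$ shows that $v\le u$. Since $\tL\ge(K+1)|\dot\eta|-C$, a minimizer has length at most $C(t-s)$. For large $C_0$, its graph therefore stays within distance $C_0r/2$ of $z_*$.

\begin{lemma}\label{lem:v}
We have $v\ge u-C\ep t$ in $\cK$. If $x_n>0$ and $t>0$, then $v(z)<u(z)$.
\end{lemma}

\begin{proof}
By \eqref{basic}, \eqref{tH} and Fenchel's inequality, $\frac d{d\sigma}u(\eta(\sigma),\sigma)\le\tL+C\ep$ a.e. along a minimizer. This proves the first assertion.

For the second, take a blow-up limit of $u$ at $z$. It solves the equation with Hamiltonian $H(z,\cdot)$ in $\R^{n+1}$. Let $L$ be the Legendre transform of $H$. The Hopf--Lax formula gives $V\in\R^n$ and $\tau_j\downarrow0$ such that
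\[
u(z)=u(z-\tau_j(V,1))+\tau_jL(z,V)+o(\tau_j).
\]
Since $\tL\le L-\ep$, the corresponding segments give $v(z)<u(z)$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $z\in\cK$ with $x_n>0$ and $t>0$. There exist $P=(p,-\tH(z,p))\in D^+v(z)$, a point $\bar z\in\HH$ with $|\bar z-z_*|\le C_0r/2$, and $\bar p\in\R^n$ such that
\[
|p|,|\bar p|<R-1,\quad |p'|,|\bar p'|\le2K,\quad |p'-\bar p'|\le\Lambda t,\quad p_n\le\bar p_n+\Lambda t,
\]
and one of the following holds:
\begin{itemize}
\item[(a)] $\bar z\in\pl\HH$ and $\bar p_n\le q(\bar z,\bar p')$;
\item[(b)] $\bar x_n\le2x_n$ and $\tH_{p_n}(\bar z,\bar p)\le x_n/t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(s,\eta)$ minimize \eqref{v}. By Lemma \ref{lem:v}, $s<t$. Let $p(\sigma)$ be the momentum of $\eta$, so that $\dot\eta=D_p\tH(\eta,\sigma,p)$. Compactly supported variations with nonnegative last component are admissible, and so are reparametrizations. They give, in the sense of distributions,
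\begin{equation}\label{EL}
|\dot p'|\le\Lambda,\qquad\dot p_n\le\Lambda,\qquad\Big|\frac d{d\sigma}\tH(\eta,\sigma,p)\Big|\le\Lambda.
\end{equation}
Thus $p(\sigma)$ and $\dot\eta$ are bounded and have one-sided limits. Put $p:=p(t-)$, $p^0:=p(s+)$ and $z^0:=(\eta(s),s)$.

Fix $j\ge2$. For $y$ near $z$ and $\delta=|y-z|$, cut the graph of $\eta$ at time $t-j\delta$ and join it to $y$ by a segment. The function $\mathcal L(\xi):=\xi_t\tL(z,\xi_x/\xi_t)$ is homogeneous of degree one, and its gradient at $W:=j\delta(\dot\eta(t-),1)$ is $P$. Hence
\begin{align*}
v(y)-v(z)&\le\mathcal L(W+y-z)-\mathcal L(W)+o(\delta)\\
&=P\cdot(y-z)+O(\delta/j)+o(\delta).
\end{align*}
Letting $\delta\to0$ and then $j\to\infty$ gives $P\in D^+v(z)$. Since $\HH$ is convex, the same construction is admissible at the initial point. It gives
\[
P^0:=(p^0,-\tH(z^0,p^0))\in D^-u(z^0)\quad\text{relative to }\HH\cap\{t\ge0\}.
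\]

In particular $|(p^0)'|\le K$ and $p_n^0\le K$. If $z^0\notin\pl\HH$, then $|p^0|\le K$. If $z^0\in\pl\HH$, then $\tH_{p_n}(z^0,p^0)=\dot\eta_n(s+)\ge0$, so $\tH(z^0,p^0)\le\tH(z^0,(p^0)',K)$. In either case $\tH(z^0,p^0)\le E_0+1$. By \eqref{EL} and the choice of $R$, we have $|p(\sigma)|<R-1$ and $|p'(\sigma)|\le2K$ along the curve.

Suppose that $s>0$. Since $G(z^0,P^0)\le-\ep$ and $u$ is a supersolution, (a) holds with $(\bar z,\bar p)=(z^0,p^0)$.

Suppose that $s=0$. Let $[\sigma_0,t]$ be the largest interval ending at $t$ on which $\eta_n\le2x_n$. The mean of $\dot\eta_n$ over it is at most $x_n/t$ if $\sigma_0=0$, and is negative otherwise. So (b) holds at some point of the curve, with $\bar p$ the momentum there. In both cases the inequalities relating $p$ and $\bar p$ follow from \eqref{EL}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $S=q$, or $S=Q$ in case {\rm(iii)}. Let $\kappa\ge0$ and $C_1\ge1$. Suppose that for every $z\in\cK$ with $0<x_n\le at$, the vector $p$ of Lemma {\rm\ref{lem:mom}} satisfies
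\begin{equation}\label{alt}
p_n\le S(y,p')+\kappa\ \text{ for all }y\in\cU\cap\pl\HH,\qquad\text{or}\qquad\tH_{p_n}(z,p)\le C_1a.
\end{equation}
Then, with $C$ depending also on $C_1$,
\[
\Delta_\zeta u(z_*)\le Cr\big(\psi(Ca)+\ep+a\kappa\big)\quad\text{if }|\zeta|\le\frac{ar}{M+2}\text{ and }z_*\pm\zeta\in\HH.
\]
\end{lemma}

\begin{proof}
Put $\mu(\xi):=|\xi|+M\xi_n$ and $E:=\psi(C_2a)+C_2\ep$, with $C_2$ large. Since $v\le u$, it suffices to prove that
\[
\Phi(z,\xi):=\tfrac12\big(u(z+\xi)+u(z-\xi)\big)-v(z)-Et-\kappa\xi_n\le0
\]
whenever $z\in\cK$, $0\le\xi_n\le x_n$ and $\mu(\xi)<at$. If this fails, then for small $\beta>0$ the function
\[
\Phi(z,\xi)-\frac\beta{at-\mu(\xi)}-\frac\beta{|\Gamma(z)|}
\]
attains a positive maximum on this set, at some $(z,\xi)$. Proposition \ref{prop:tan} and Lemma \ref{lem:v} exclude $\xi_n=0$. Thus $z$ and $z^+:=z+\xi$ are interior points, while $z^-:=z-\xi$ may lie on $\pl\HH$.

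Let $P$ be given by Lemma \ref{lem:mom}, and put
\[
V:=D_p\tH(z,p),\qquad\delta:=\frac{\beta}{(at-\mu(\xi))^2},\qquad\gamma:=\frac\beta{\Gamma(z)^2}.
\]
Varying one of $z^\pm$ while keeping the other fixed, we find
\[
P^\pm:=P+(E-a\delta)\bt+\gamma\nabla\Gamma(z)\pm\big(\kappa\bn+\delta\nabla\mu(\xi)\big)\in D^+u(z^\pm).
\]
We claim that there is $\lambda\ge0$ such that
\begin{equation}\label{claim}
G(z^+,P^+)\le0,\qquad G(z^-,P^--\lambda\bn)\le0,\qquad\lambda V_n\le C_1a\lambda.
\end{equation}
If $z^-$ is an interior point, take $\lambda=0$. Otherwise $x_n=\xi_n\le at\le r$, so \eqref{alt} applies. Under its second alternative, we use Lemma \ref{lem:trace}(a). Under the first, \eqref{ell} and the bounds $\pl_n\mu\ge M$ and $|D'\mu|\le1$ give
\[
p_n^-\le S(z^-,p')-M(\gamma+\delta)\le S(z^-,(p^-)')\le Q(z^-,(p^-)').
\]
Lemma \ref{lem:trace}(b) then allows $\lambda=0$. This proves \eqref{claim}.

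In all cases the momenta in \eqref{claim} have norm less than $R-1$. Since $\omega(|\xi|)\le C\ep$, we may replace $H(z^\pm,\cdot)$ there by $\tH(z,\cdot)$, with an error $C\ep$. We add the first two inequalities and apply \eqref{tangent} with $b=C_1a$. Using $e+\tH(z,p)=0$, we get
\[
C\ep\ge2(E-a\delta)+2\gamma(N+V\cdot D\ell)-\lambda V_n+b\,(p_n^+-p_n^-+\lambda)-2\psi(b).
\]
Here $N+V\cdot D\ell\ge0$ and $p_n^+-p_n^-\ge2\delta$. Hence $C\ep\ge2E-2\psi(C_1a)$, which is false for large $C_2$.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
Put $h:=(M+2)|\zeta|$ and $a:=h/r$. We first verify \eqref{alt} in each case, so let $0<x_n\le at$.

\emph{Case} (i). Use (F) and $S=q$. Then $p'=\bar p'$ and $p_n\le\bar p_n$. Alternative (a) of Lemma \ref{lem:mom} gives \eqref{alt} with $\kappa=C\omega(r)$. Alternative (b) gives $\tH_{p_n}(p)\le\tH_{p_n}(\bar p)\le a$. Thus
\begin{equation}\label{frozen}
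\Delta_\zeta u(z_*)\le Cr\big(\psi(Ca)+\omega(r)\big).
\end{equation}
This holds for every $\omega$ and requires only strict convexity of $H$ and $A$.

\emph{Case} (ii). Use (M) and $S=q$, and suppose that $r\le a$. Now $\ep=ar$ and $\Lambda=C$. Alternative (a) gives \eqref{alt} with $\kappa=Cr$. The function $\tH_{p_n}$ is uniformly Lipschitz in the relevant range and increasing in $p_n$. So alternative (b) gives
\[
\tH_{p_n}(z,p)\le\tH_{p_n}(\bar z,\bar p',p_n-\Lambda t)+Cr\le a+Cr\le Ca.
\]

\emph{Case} (iii). Use (M) and $S=Q$. Let $\bar y$ be the projection of $\bar z$ onto $\pl\HH$, and put $k:=\bar p_n-Q(\bar y,\bar p')$. Under (a), $k\le0$. Under (b), $|\bar z-\bar y|\le Car$, so $|\tH(\bar z,\cdot)-H(\bar y,\cdot)|\le C\ep$. If $k>0$, the minimality of $Q$, the $m$-convexity of $H$ and the convexity of $\tH$ give
\[
ck^m\le H(\bar y,\bar p)-H(\bar y,\bar p-k\bn)\le k\,\tH_{p_n}(\bar z,\bar p)+C\ep\le ka+C\ep.
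\]
Hence $k\le C(a^{1/(m-1)}+\ep^{1/m})$. Concavity of $\omega$ gives $\Lambda r+\omega(r)\le C\ep/a$. So the first alternative in \eqref{alt} holds with
\[
\kappa=C\big(a^{1/(m-1)}+\ep^{1/m}+\ep/a\big).
\]

In all three cases, Lemma \ref{lem:three} and Young's inequality yield
\[
\Delta_\zeta u(z_*)\le Cr(a^{m'}+\ep).
\]
We now choose $r:=\min\{c\rho,\ h\theta(h)^{1-m}\}$, so that $a=\max\{h/(c\rho),\ \theta(h)^{m-1}\}$. The definitions of $\theta$ give $\ep\le\theta(h)^m\le a^{m'}$ for $h\le1$, and also $r\le\sqrt h\le a$ in case (ii). If $|\zeta|/\rho$ is small, then $a$, $\ep$ and $\Lambda r\le C\ep/a$ are small, as required. We conclude that
\[
\Delta_\zeta u(z_*)\le Cra^{m'}=Cha^{1/(m-1)},
\]
which is \eqref{main}. If $|\zeta|/\rho$ is not small, \eqref{main} follows from the Lipschitz bound.
\end{proof}

\section{Examples of persistent convex kinks}\label{sec:kink}

When strict convexity fails, a convex kink can travel forever. We construct such solutions and then prove Theorem \ref{thm:iff}.

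\begin{lemma}\label{lem:wave}
Let $H$ and $q$ be independent of $z$.
\begin{itemize}
\item[(a)] If $H$ is not strictly convex, then $u_t+H(Du)=0$ has a solution in $\R^{n+1}$ of the form $U=\max_{i=0,1}(k_i\cdot x+e_it)$ with $k_0\ne k_1$.
\item[(b)] If $H$ is strictly convex and $A$ is not, then \eqref{N} has a Lipschitz solution $U$ in $\HH$, homogeneous of degree one, whose trace is $\max_{i=0,1}(k_i\cdot x'+e_it)$ with $k_0\ne k_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=H$ in (a) and $F=A$ in (b). A continuous function that is not strictly convex lies on or above its chord over some segment $[k_0,k_1]$ with $k_0\neq k_1$. Put $e_i:=-F(k_i)$, and let $(k_s,e_s)$, $0\le s\le1$, be the linear interpolation. Then $e_s+F(k_s)\ge0$. In (a), this is the supersolution inequality on the kink, and $U$ is a subsolution as a maximum of solutions.

For (b), set
\[
\mathcal D:=\{(k_s,p_n,e_s)\mid 0\le s\le1,\ e_s+H(k_s,p_n)\le0\},\qquad U(z):=\max_{P\in\mathcal D}P\cdot z.
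\]
The compact convex set $\mathcal D$ contains $P^i:=(k_i,Q(k_i),e_i)$, so $U$ has the stated trace. For $x_n>0$ every maximizer satisfies $G(P)=0$, since otherwise $p_n$ could be increased. By strict convexity the maximizer is unique. Hence $U$ is a classical solution in $\{x_n>0\}$.

At $z\in\pl\HH$, one of the $P^i$ is a maximizer. Every $P\in D^+U(z)$ then lies in $P^i+[0,\infty)\bn$, so $p_n\ge q(p')$. Every $P\in D^-U(z)$ lies in $\mathcal D-[0,\infty)\bn$, so it has the form $(k_s,p_n,e_s)$. If $p_n>q(k_s)$, then $G(P)\ge e_s+A(k_s)\ge0$. Thus $U$ is a solution.
\end{proof}

\begin{lemma}\label{lem:perron}
In the setting of Theorem {\rm\ref{thm:iff}}, every Lipschitz function $u_0$ is the initial value of a solution whose Lipschitz constant depends only on that of $u_0$ and on the data.
\end{lemma}

\begin{proof}
We use Perron's method. By (H3), $u_0-Ct$ is a subsolution for large $C$. Let $\mathcal S$ be the set of Lipschitz subsolutions with initial value $u_0$. Extend $w\in\mathcal S$ by $u_0-Ct$ for $t<0$. The extension is a subsolution, because a supergradient at $t=0$ has $e\le-C$ and $p\in D^+u_0$. Hence
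\[
\hat w(x,t):=\sup_{s\ge0}\big(w(x,t-s)-Cs\big)
\]
belongs to $\mathcal S$, and it satisfies $\hat w\ge w$ and $\hat w_t\ge-C$. By coercivity, the functions $\hat w$ are uniformly Lipschitz. So $\sup\mathcal S$ belongs to $\mathcal S$, and the usual bump construction shows that it is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:iff}}]
Assume (a). By compactness, $\psi(b)=o(b)$ as $b\to0$, uniformly in the base point. Take $\rho=\min\{t,1\}$ and $r=h/a$ in \eqref{frozen}. For fixed small $a$ and sufficiently small $h/\rho$, we get
\[
\Delta_\zeta u(z)\le Ch\,\frac{\psi(Ca)+\omega(h/a)}a.
\]
Letting $h/\rho\to0$ and then $a\to0$ proves (b).

Assume (b), and suppose that $H(x_0,\cdot)$ is not strictly convex. Let $U$ be given by Lemma \ref{lem:wave}(a). Choose $x_j\in\Omega$ with $x_j\to x_0$, and $r_j>0$ with $r_j/d(x_j)\to0$. Let $u_j$ be the solution from Lemma \ref{lem:perron} with initial value $U(x-x_j,0)$. The functions $r_j^{-1}u_j(x_j+r_jx,r_jt)$ are uniformly Lipschitz. By stability, and by uniqueness for the frozen equation, they converge to $U$. Hence
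\begin{equation}\label{limit}
\Delta_\zeta U(z)\le|\zeta|\,\theta(|\zeta|/t)\quad\text{for }t>0\text{ and small }\zeta.
\end{equation}
This is false at a point of the kink.

So $H$ is strictly convex. Suppose that $A(x_0,\cdot)$ is not, and let $U$ be given by Lemma \ref{lem:wave}(b) in the tangent half-space at $x_0$. Its formula defines a Lipschitz function on all of $\R^{n+1}$. We repeat the blow-up with $x_j=x_0$ and $r_j\to0$. Every limit solves the frozen half-space problem with initial value $U(\cdot,0)$. It equals $U$ by Lemma \ref{lem:comp}, which holds there for arbitrarily large $r$. So \eqref{limit} holds in the open half-space, and by continuity on its boundary. This is again a contradiction.
\end{proof}

\section{Semiconcavity for smooth data}\label{sec:hess}

We work under the assumptions of Theorem \ref{thm:hess}, near a boundary point, in the $C^3$ chart $(x',d(x))$. Then $H$ and $q$ are $C^2$ and $Q$ is Lipschitz. Since $A=\min_{\lambda\ge0}H(z,p',q+\lambda)$ has a Lipschitz minimizer, $A$ is locally $C^{1,1}$. Proposition \ref{prop:tan} with $r$ fixed gives
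\begin{equation}\label{tan2}
\Delta_\xi u\le C|\xi|^2\quad\text{for small }\xi\text{ with }\xi_n=0.
\end{equation}
Theorem \ref{thm:main}(iii) gives $\Delta_\xi u\le C|\xi|^{3/2}$ in all directions. At a point of differentiability,
\[
u(z+\xi)-u(z)-\nabla u(z)\cdot\xi=\sum_{j\ge1}2^{j-1}\Delta_{2^{-j}\xi}u(z+2^{-j}\xi)\le C|\xi|^{3/2}.
\]
Consequently, every limit of gradients of $u$ at a point of $\HH$ is a supergradient there.

We also use the classical interior theory \cite[Chapters 5 and 6]{CS}. For a $C^2$ Hamiltonian with $D^2_{pp}H>0$, every interior point is the endpoint of a backward characteristic. This curve solves Hamilton's equations and can be continued as long as it stays in the interior. The increment of the solution along it equals the action. Before the endpoint, the solution is differentiable on the curve, and its spatial gradient is the momentum.

\begin{lemma}\label{lem:trans}
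Suppose that a backward characteristic $\eta$ first reaches $\pl\HH$ at $z^0$, with momentum $p^0$ and normal speed $V:=H_{p_n}(z^0,p^0)>0$. Then there is a $C^2$ function $\varphi\ge u$ near $z^0$ in $\HH$, equal to $u$ along $\eta$, such that
\[
\nabla^2\varphi(z^0)\le C\big(I+V^{-1}\bn\otimes\bn\big).
\]
The constant does not depend on $z^0$ or $V$.
\end{lemma}

\begin{proof}
The endpoint variation in Lemma \ref{lem:mom} shows that $P^0:=(p^0,-H(z^0,p^0))\in D^-u(z^0)$. A limit of gradients at $z^0$ is a supergradient, so it has the form $P^0+\lambda\bn$ with $\lambda\ge0$. It also satisfies $G=0$, and $V>0$ forces $\lambda=0$. Thus $\nabla u\to P^0$ at $z^0$.

Let $f$ be the trace of $u$, and let $f$ be differentiable at $y$ near $z^0$. All limits of gradients at $y$ are close to $P^0$, have tangential part $\nabla f(y)$, and satisfy $G=0$. Since $H_{p_n}>0$ there, they coincide. So $u$ is differentiable at $y$ relative to $\HH$, with some gradient $P$. For small $\lambda>0$ we have $P\pm\lambda\bn\in D^\pm u(y)$ and $\pm G(y,P\pm\lambda\bn)>0$. The boundary inequalities then give $p_n=q(y,p')$. This applies in particular to $y=z^0$.

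It follows that $Q=q$ and $A\in C^2$ near $(z^0,(p^0)')$, and that $f_t+A(z,D'f)=0$ a.e. near $z^0$. By \eqref{tan2}, $f$ is semiconcave, so it is a viscosity solution of this equation.

Take a point on the backward characteristic of $f$ from $z^0$, very close to $z^0$. At that time, \eqref{tan2} provides a paraboloid in $x'$ with Hessian $CI$ touching $f$ from above at that point. Solve $\varphi^0_t+A(z,D'\varphi^0)=0$ by characteristics, with this paraboloid as initial value. The solution is $C^2$ near $z^0$, and $|\nabla^2\varphi^0(z^0)|\le C$ because the elapsed time is short. Since $f$ is a subsolution, $f\le\varphi^0$ near $z^0$, and equality holds at $z^0$. If $n=1$, we simply take $\varphi^0=f$.

Since $V>0$, the boundary is noncharacteristic at $z^0$. So there is a local $C^2$ solution of $\varphi_t+H(z,D\varphi)=0$ with
\[
\varphi=\varphi^0,\qquad\varphi_{x_n}=q(z,D'\varphi^0)\quad\text{on }\pl\HH.
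\]
Its forward characteristics from $\pl\HH$ cover a neighborhood of $z^0$ in $\HH$, and $u-\varphi$ is nonincreasing along them. Hence $u\le\varphi$. Since $\nabla\varphi(z^0)=P^0$, equality holds along $\eta$.

Differentiating the two boundary identities bounds every second derivative of $\varphi$ at $z^0$ except $\varphi_{x_nx_n}$. Differentiating the equation gives
\[
V\varphi_{x_nx_n}=-\varphi_{tx_n}-H_{x_n}-D_{p'}H\cdot D'\varphi_{x_n}\quad\text{at }z^0,
\]
and the right-hand side is bounded.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:hess}}]
Fix $z$ with $x_n>0$ small, and a backward characteristic $\eta$ from $z$. We have $|\ddot\eta|\le C_3$ for a uniform constant $C_3>0$. Let $z^1=(\eta(t-\tau),t-\tau)$ be a point reached before the boundary, and let $\xi$ be sufficiently small. Translating the arc from $z^1$ to $z$ by $\pm\xi$, and using $L\in C^2$, we get
\begin{equation}\label{shift1}
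\Delta_\xi u(z)\le\Delta_\xi u(z^1)+C|\xi|^2.
\end{equation}
Alternatively, we keep the tangential part of the shift and let its normal part decrease linearly to zero at $z^1$. By \eqref{tan2}, this gives
\begin{equation}\label{shift2}
\Delta_\xi u(z)\le C\big(|\xi|^2+\xi_n^2/\tau\big).
\end{equation}

Put $\tau_0:=\sqrt{x_n/C_3}$. If $\eta$ stays in the interior on $[t-\tau_0,t]$, we use \eqref{shift2} with $\tau=\tau_0$. Otherwise it reaches the boundary after a time $\tau_1\le\tau_0$, with normal speed $V$. Then $x_n\le V\tau_1+C_3\tau_1^2/2$, so $V\ge c\sqrt{x_n}$. In this case we use Lemma \ref{lem:trans} and \eqref{shift1}, with $z^1$ close to $z^0$. In both cases, for every $\xi$,
\[
\limsup_{s\downarrow0}s^{-2}\Delta_{s\xi}u(z)\le C\big(|\xi|^2+x_n^{-1/2}\xi_n^2\big).
\]

For large $C'$, the function $W:=u-C'(x_n^{3/2}+|z|^2)$ therefore has negative upper symmetric second derivative along every line, at every interior point. So $W$ minus an affine function has no interior minimum on any segment, and $W$ is concave. Returning to the original coordinates gives \eqref{hess}.

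Finally, $-\operatorname{tr}\nabla^2W$ is a nonnegative measure that controls $\nabla^2W$. It has finite mass up to the boundary by the divergence theorem, since $W$ is Lipschitz. As $x_n^{-1/2}$ is integrable, $\nabla u$ has bounded variation.
\end{proof}

\section{Optimality of the fractional exponents}\label{sec:opt}

All three examples are $C^1$ solutions with linear Neumann conditions, considered near the origin. The first two are posed in $\Omega=(0,\infty)$ and have time-dependent Hamiltonians. For them we use the following observation. Let $u\in C^1$ solve the equation, and suppose that $u_x(0,t)$ minimizes $H(t,\cdot)$ and is at least $q$. Then $u$ solves \eqref{N}, because supergradients at $x=0$ have $p\ge q$, and subgradients have $G\ge0$.

\subsection{Case (i)}
Let $q=0$, $k(t):=(t_-)^{\alpha/m}$, and
\[
H(t,p):=\max\big\{|p|^m,\ k^m+2^{-m}|p-k|^m\big\}.
\]
Both entries are $m$-convex, hence so is $H$. The second entry is active only where $|p|\le3k$, and there its derivative in $k$ is $O(k^{m-1})$. So $H$ is Lipschitz in $k^m$, and is $\alpha$-H\"older in $t$. Also, $H=p^m$ for $p\ge k$, and $H$ is minimal at $p=k$. Set
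\[
u(x,t):=\max_{p\ge0}\Big(px-tp^m-\frac\alpha{1+\alpha}\,p^{m+m/\alpha}\Big).
\]
For $x\ge0$ the maximizer is the unique root $p\ge k(t)$ of $x=mp^{m-1}(t+p^{m/\alpha})$. Thus $u\in C^1$, $u_x=p$, $u_t=-p^m$ and $u_x(0,t)=k(t)$. By the observation, $u$ is a solution.

At $t=0$ we have $u=cx^{1+\beta}$ with $c>0$ and $\beta=\frac\alpha{m+(m-1)\alpha}$. Hence
\[
u(2h,0)+u(0,0)-2u(h,0)=c\,(2^{1+\beta}-2)\,h^{1+\beta},
\]
which shows that (i) is optimal.

\subsection{Case (ii) and Theorem \ref{thm:hess}}
Let $q=-1$ and $H(t,p):=|p|^m/m+tp$ for $|t|<1$. With $F(s):=|s|^{m'}/m'$ and $y:=\sqrt{2x}$, set
\[
u(x,t):=yF(y-t)-\int_0^{y-t}F(s)\,ds.
\]
Then $p:=u_x=F'(y-t)$, and $u_t=F(y-t)-yp=-H(t,p)$. Moreover $H_p(t,p)=y$, which vanishes at $x=0$, and $u_x(0,t)\ge-1$. So $u$ is a solution.

At $t=0$ we have $u=cx^{1+\frac1{2m-2}}$ with $c>0$, which shows that (ii) is optimal. For $m=2$ the data are smooth and $u_{xx}=(2x)^{-1/2}$. So the power in \eqref{hess} is optimal as well.

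\subsection{Case (iii)}
Here the boundary datum alone limits the regularity. Let $\Omega=\{x_2>0\}\subset\R^2$, $\omega_1:=\min\{\omega,\frac12\}$, and
\[
H(p):=|p_1|^m+p_2^2,\qquad q(x_1):=\sqrt{1-\omega_1(|x_1|)}.
\]
The boundary condition is $Du\cdot\nu=-q<0$. Since $Q=q$, the hypotheses of (iii) hold.

The function $f(x_1):=\int_0^{|x_1|}\omega_1(s)^{1/m}\,ds$ is convex and $C^1$. So its conjugate $f^*$ is strictly convex on its domain, which lies in $\{|k|^m\le\frac12\}$. Set
\[
u(x,t):=\max_{|k|^m\le1/2}\Big(kx_1+x_2\sqrt{1-|k|^m}-f^*(k)\Big)-t.
\]
For $x_2\ge0$ the expression in parentheses is strictly concave in $k$. Hence $u\in C^1$ and $Du=(k,\sqrt{1-|k|^m})$, where $k$ is the maximizer. On the boundary $k=f'(x_1)$, so $u_{x_2}=q$. Thus $u$ is a classical solution. For small $h>0$,
\[
u((h,0),t)+u((-h,0),t)-2u((0,0),t)=2f(h)\ge c\,h\,\omega(h)^{1/m}.
\]
This completes the proof of Theorem \ref{thm:main}. With $m=2$ and $\omega(s)=s$, the example also shows that \eqref{hess} can fail when the Neumann datum is only Lipschitz.

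\end{document}
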